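# Forgetting the initial condition in the Skorokhod problem: a short proof without comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kella and Ramasubramanian proved that a coordinate of a reflected path in the orthant asymptotically forgets every initial condition if and only if the same coordinate of the regulator is unbounded. Their proof rests on the Kella–Whitt comparison theorem. We give a one-page proof from the definition of the reflection map. Its main point is that a running maximum which tends to infinity forgets its past. The proof never uses the signs of the routing matrix, so it also gives the theorem for reflection matrices for which the comparison theorem is false.

## 1. The theorem

Inequalities, absolute values, minima ($\wedge$) and suprema of vectors and matrices are taken entrywise. The spectral radius is denoted by $\rho$.

Let $Q$ be a real $n\times n$ matrix, let $R=I-Q$, and let $X:[0,\infty)\to\mathbb R^n$ be càdlàg. For $a\in\mathbb R^n$, let $(W^a,L^a)$ solve the Skorokhod problem for $a+X$. This means that

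$$W^a=a+X+RL^a\ge 0,$$

that each $L^a_i$ is nonnegative, nondecreasing and right-continuous, and that

$$\int_{[0,\infty)}\mathbf 1\{W_i^a(t)>0\}\,dL_i^a(t)=0,\qquad i=1,\dots,n.$$

We use the convention $L^a(0-)=0$ and impose no condition on $X(0)$. The solution exists and is unique when $\rho(|Q|)<1$; Remark 2 recalls why.

**Theorem.** *Suppose that $\rho(|Q|)<1$. For every càdlàg $X$ and every $i$, the following are equivalent.*

- *(i) $W_i^a(t)-W_i^0(t)\to0$ as $t\to\infty$, for all $a\ge0$.*
- *(ii) $L_i^a(t)\to\infty$ as $t\to\infty$, for some $a\ge0$.*
- *(iii) $L_i^a(t)\to\infty$ as $t\to\infty$, for all $a\ge0$.*

The case $Q=P^{\mathsf T}$, with $P\ge0$ and $\rho(P)<1$, is exactly the main theorem of Kella and Ramasubramanian [5, Theorem 2.1 in the arXiv version].

### Previous work

Kella [4] treated feedforward networks. The case of a general $Q\ge0$ was settled in [5], and that is the only proof of the full equivalence I know of. Each of its three nontrivial implications uses the comparison theorem of Kella and Whitt [6, Theorem 6]. For $Q\ge0$ and $a\ge0$, that theorem gives

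$$W^a\ge W^0,\qquad L^0-L^a\ \text{ is nondecreasing},\qquad 0\le L^0-L^a\le R^{-1}a. \tag{C}$$

In [5], (C) supplies the existence and the sign of $\lim\,(W^a-W^0)$. The proof of (i)⇒(iii) there has three further steps. It reduces to matrices with zero diagonal, uses Skorokhod's formula to construct an initial condition for which $L_i\equiv0$, and compares it with a larger initial condition.

Other comparison theorems are due to Ramasubramanian [8] and Sarantsev [9]. The convergence rates for reflected Brownian motion of Blanchet and Chen [2] and of Banerjee and Budhiraja [1] also use monotonicity. Lipshutz and Ramanan [7] use related contraction properties for reflected Brownian motion in more general cones.

### What is new

1. **The comparison theorem is neither cited nor reproved.** Instead we show that the vector $\omega$ of oscillations at infinity of $L^0-L^a$ satisfies $\omega\le|Q|\omega$, and therefore vanishes. The inequality that proves convergence also identifies the limit.
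2. **One bound gives all the other implications.** No reduction to zero diagonal is needed, and no regulator has to be shown to vanish.
3. **The hypothesis $Q\ge0$ is dropped.** To my knowledge the equivalence is new for matrices with entries of both signs. Section 3 shows that every part of (C) can fail for such matrices.

The classical ingredients are Skorokhod's one-dimensional formula [10] and the supremum estimate of Harrison and Reiman [3], which we sharpen slightly in Step 1. Williams [11] observed that their argument needs only $\rho(|Q|)<1$. We prove everything we use.

## 2. Proof

For a locally bounded function $f$ on $[0,\infty)$, write

$$f^*(t)=\sup_{0\le s\le t}f(s)^+ .$$

All limits are taken as $t\to\infty$.

**Lemma.** *Let $f,g:[0,\infty)\to\mathbb R$ be càdlàg.*

*(a) (Skorokhod) Let $y\ge f$ be nonnegative, nondecreasing and right-continuous. If $dy$ is carried by $\{y=f\}$, then $y=f^*$.*

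*(b) If $f^*\to\infty$ and $g^*\to\infty$, then*

$$\liminf\,(f-g)\le\liminf\,(f^*-g^*)\le\limsup\,(f^*-g^*)\le\limsup\,(f-g).$$

*Proof.* (a) Clearly $y\ge f^*$. The set $J=\{s\in[0,t]:y(s)\le f^*(t)\}$ is an initial interval, possibly empty, and it carries all the mass of $dy$ on $[0,t]$. Hence $y(t)=dy(J)\le f^*(t)$.

(b) Let $c>\limsup\,(f-g)$, and choose $T$ with $f\le g+c$ on $[T,\infty)$. For large $t$ we have $f^*(t)>f^*(T)$, and so

$$f^*(t)=\sup_{T\le s\le t}f(s)\le g^*(t)+c.$$

This proves the last inequality. Exchanging $f$ and $g$ proves the first. ∎

**Proof of the Theorem.** Put $A=|Q|$ and $G=(I-A)^{-1}=\sum_{k\ge0}A^k$. Since $G\ge0$, for $v,b\in\mathbb R^n$ we have

$$v\le b+Av\quad\Longrightarrow\quad v\le Gb. \tag{1}$$

Let $\ell=\lim L^0\in[0,\infty]^n$. Fix $a\ge0$ and set

$$f=L^0-W^0,\qquad g=L^a-W^a,\qquad D=L^0-L^a,\qquad H=a+QD.$$

Lemma (a), applied to each coordinate, gives $L^0=f^*$ and $L^a=g^*$. Together with the equations defining $W^0$ and $W^a$, this gives

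$$D=f^*-g^*,\qquad H=f-g,\qquad W^a-W^0=H-D. \tag{2}$$

**Step 1: $D$ is bounded, and (i)⇒(ii)⇔(iii).** Fix $T<\infty$ and let $m=\sup_{[0,T]}|D|\in\mathbb R^n$. On $[0,T]$ we have

$$g\le f+Am,\qquad f\le g+a+Am.$$

The added constants are nonnegative, so the same inequalities hold for $f^*$ and $g^*$. Thus $-Am\le D\le a+Am$ on $[0,T]$. Also $D\le L^0\le\ell$. Hence $m\le (a\wedge\ell)+Am$. Since $T$ is arbitrary, (1) gives

$$|D(t)|\le G(a\wedge\ell)\qquad\text{for all }t\ge0. \tag{3}$$

In particular $D$ is bounded, so each of (ii) and (iii) is equivalent to $\ell_i=\infty$.

Suppose that $\ell_i<\infty$. Take $a=ce_i$, where $c>0$ and $e_i$ is the $i$th unit vector. By (3), $|D|\le\ell_i\,Ge_i$, a bound that does not depend on $c$. So for large $c$,

$$W_i^a(t)-W_i^0(t)=c-(RD(t))_i\ge1\qquad\text{for all }t\ge0,$$

and (i) fails.

**Step 2: $D$ converges, and (iii)⇒(i).** Let $a\ge0$ be arbitrary again. For a bounded real function $u$, put $\operatorname{osc}u=\limsup u-\liminf u$. This is a seminorm, and it vanishes exactly when $u$ converges. Let $\omega_j=\operatorname{osc}D_j$, which is finite by (3).

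If $\ell_j<\infty$, then $L_j^0$ and $L_j^a$ are both bounded and nondecreasing, so $\omega_j=0$.

If $\ell_j=\infty$, then both tend to infinity, and Lemma (b) and (2) give

$$\liminf H_j\le\liminf D_j\le\limsup D_j\le\limsup H_j. \tag{4}$$

Hence $\omega_j\le\operatorname{osc}H_j\le\sum_k|Q_{jk}|\,\omega_k$.

In both cases $\omega_j\le(A\omega)_j$, so $\omega=0$ by (1). Thus $D$ converges, and so does $H=a+QD$. If $\ell_i=\infty$, then (4) shows that $H_i$ and $D_i$ have the same limit. By (2),

$$W_i^a-W_i^0=H_i-D_i\to0. \qquad ∎$$

## 3. Complements

The proof above does not depend on this section.

**Example (the theorem applies where comparison fails).** Take

$$Q=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad X(t)=\bigl(-t,\,-2(t-1)^+\bigr),\qquad a=(1,0).$$

Then $\rho(|Q|)=0$. Substitution in the definition shows that

$$\begin{aligned}
L^0(t)&=\bigl(t,\ (t-2)^+\bigr), & W^0(t)&=\bigl(0,\ (1-|t-1|)^+\bigr),\\
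L^a(t)&=\bigl((t-1)^+,\ (t-1)^+\bigr), & W^a(t)&=\bigl((1-t)^+,\ 0\bigr).
\end{aligned}$$

Here $W_2^a<W_2^0$ on $(0,2)$. The difference $L_2^0-L_2^a$ decreases from $0$ to $-1$, while $(R^{-1}a)_2=-1$. So every assertion in (C) fails. Nevertheless the regulators diverge and $W^a-W^0\to0$, as the Theorem asserts.

**Remark 1 (convergent perturbations).** Step 2 shows that $W^a-W^0$ converges in every coordinate, whether or not the regulator diverges. The same argument allows $a$ to be any càdlàg path with a finite limit, with no sign restriction. Indeed, such a path is bounded, and the estimate in Step 1 becomes $m\le\sup_t|a(t)|+Am$. So $D$ is bounded. Step 2 is unchanged, because $\operatorname{osc}a_j=0$. Thus, when $\ell_i=\infty$, the $i$th reflected coordinate forgets every convergent perturbation of the input. For feedforward networks and monotone perturbations, compare [4].

**Remark 2 (existence and uniqueness).** As in [5], well-posedness is part of the setting. For signed $Q$ and càdlàg input, the argument of [3, 11] runs as follows.

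The one-dimensional Skorokhod lemma consists of Lemma (a) and its standard converse: for càdlàg $f$, the measure $df^*$ is carried by $\{f^*=f\}$. So the regulators for $a+X$ are exactly the fixed points of $\Phi L=(QL-a-X)^*$ on nonnegative, nondecreasing, right-continuous paths. For each $T$,

$$\sup_{[0,T]}|\Phi L-\Phi L'|\le A\,\sup_{[0,T]}|L-L'|.$$

Since $\sum_k A^k$ converges, the iterates $\Phi^k0$ converge locally uniformly to a fixed point. It is unique by (1).
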